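\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\A{\mathbb A}
\newcommand\Qb{{\overline\Q}}
\newcommand\cB{\mathcal B}
\newcommand\gb{\overline\gamma}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fa{\mathfrak a}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Nrd{Nrd}
\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Frob{Frob}
\DeclareMathOperator\sign{sign}

\begin{document}

\title[Fields of definition of quaternionic building blocks]{Fields of definition of quaternionic building blocks: a finite criterion and the least degree}
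\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, by finitely many Hilbert symbols, whether a building block with quaternionic multiplication is defined up to isogeny over a given number field. The earlier characterization, due to Guitart, involves a search through infinitely many cyclic and dihedral extensions. We replace this search by local conditions and one reciprocity condition of Grunwald--Wang type, and we construct a building block for which the latter is the only obstruction. We deduce the exact least degree of a field of definition. We also show that the Hasse principle for descent up to isogeny fails for abelian surfaces over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{building block} is an abelian variety $B/\Qb$ subject to two conditions. First, for every $\sigma\in G_\Q$ there is an isogeny $\mu_\sigma\colon{}^\sigma B\to B$ that commutes with the endomorphisms. Second, $\End^0_\Qb(B)$ is either a totally real field $F$ of degree $\dim B$, or a totally indefinite quaternion division algebra $\cB$ over a totally real field $F$ of degree $\frac12\dim B$. Up to isogeny, these are the absolutely simple factors without CM of the jacobians of the modular curves $X_1(n)$. We say that $B$ is \emph{defined over $K$} if it is isogenous over $\overline K$ to a variety with a model over $K$. Nothing is required of the endomorphisms.

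Ribet \cite{Ri2} and Pyle \cite{Py} attached to $B$ a class $\gamma\in H^2(G_\Q,F^\times)[2]$, which dies over $K$ exactly when $B$ descends to $K$ together with its endomorphisms. It has two components: a quaternion algebra $\gamma_\pm$ over $\Q$, and a homomorphism $\gb$ that cuts out a polyquadratic field $K_P$, say of degree $2^r$. The least degree of a field over which $\gamma$ dies is $2^r$ or $2^{r+1}$, and Quer \cite{Qu} showed that the second value occurs.

In the quaternionic case the variety may descend further than its endomorphisms. For surfaces, Bruin, Flynn, Gonz\'alez and Rotger \cite[Theorem 4.5]{BFGR} determined when a rational point of an Atkin--Lehner quotient of a Shimura curve yields a surface of $\mathrm{GL}_2$-type over $\Q$. The best general result that we know is Guitart's \cite{Gu}. He proved that $B$ is defined over $K$ if and only if the restriction of $\gamma$ lies in the image of a connecting map
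\[
\delta\colon\Hom(G_K,\cB^\times/F^\times)\to H^2(G_K,F^\times),
\]
and he wrote down a cocycle for each $\delta(\psi)$. This does not decide whether a given $K$ is a field of definition, because infinitely many cyclic and dihedral extensions of $K$ may have to be tried.

The aim of this article is to settle that question for every quaternionic building block and every number field. Theorem \ref{main} reduces it to finitely many identities between quaternion algebras and, for certain exceptional fields $K$, one further sign. This sign can appear only when $\sqrt2\in F$, and Theorem \ref{GW} shows that it cannot be omitted. From the criterion we obtain the least degree $d(B)$ of a field of definition (Theorem \ref{degree}). It is attained by a polyquadratic field, it divides the degree of every field of definition, and
\[
d(B)\in\{2^{r-2},\,2^{r-1},\,2^r\}.
\]
Each of the three cases occurs for some $B$. In particular the degree $2^{r+1}$ is never needed for a quaternionic building block.

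In Section \ref{s2} we reduce the problem to the vanishing of one class in abelian cohomology. In Section \ref{s3} we determine when this class vanishes, and in Section \ref{s4} we compute $d(B)$. Section \ref{s5} contains examples. They include a correction to the last example of \cite{Gu}, and infinitely many surfaces that are defined over every completion of $\Q$ but not over $\Q$.

\section{Building blocks and dihedral groups}\label{s2}

We first recall the set-up of \cite{Py} and \cite[Section 2]{Gu}. From now on $\cB=\End^0_\Qb(B)$ is a quaternion algebra. In this section $K$ is a number field or a completion of one. We fix embeddings $\Qb\subset\C$ and $F\subset\R$, and we write $P$ for the group of positive elements of $F$.

The class $\gamma$ is that of the cocycle $\mu_\sigma\,{}^\sigma\!\mu_\tau\,\mu_{\sigma\tau}^{-1}$, the action on $F^\times$ being trivial. We write $\gamma_K$ for its restriction to $G_K$. From $F^\times=\{\pm1\}\times P$ one gets
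\[
H^2(G_K,F^\times)[2]=\Br(K)[2]\times\Hom(G_K,P/P^2).
\]
The \emph{sign component} of a cocycle $c$ is the class of $\sign c$. If $c^2$ is the coboundary of $d$, the \emph{degree component} is $|d|$ modulo $P^2$. For $t\in K^\times$ define $\chi_t\colon G_K\to\{0,1\}$ by $\sigma\sqrt t=(-1)^{\chi_t(\sigma)}\sqrt t$. For $b\in F^\times$ let $(t,b)_P$ be the homomorphism $|b|^{\chi_t}\colon G_K\to P/P^2$.

If $\psi\colon G_K\to\cB^\times/F^\times$ is a continuous homomorphism with lifts $\psi_\sigma\in\cB^\times$, then $\delta(\psi)$ is the class of $\psi_\sigma\psi_\tau\psi_{\sigma\tau}^{-1}$. The square of this cocycle is the coboundary of $\Nrd\psi_\sigma$, so its degree component is $|\Nrd\psi|$.

\begin{proposition}[Guitart]\label{Gui}
The variety $B$ is defined over $K$ if and only if $\gamma_K=\delta(\psi)$ for some $\psi$.
\end{proposition}

This is \cite[Proposition 2.4]{Gu}. It is stated there for number fields, but its proof uses only Ribet's descent theorem \cite[Section 8]{Ri1} and applies equally to their completions.

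Let $x,y\in\cB^\times$ satisfy $x^2=a$, $y^2=b$ and $xy=-yx$, with $a,b\in F^\times$. For any $s,t\in K^\times$, the computation in \cite[Proposition 3.3]{Gu} shows that $\delta(x^{\chi_s}y^{\chi_t})$ has components
\begin{equation}\label{klein}
(s,t)_K\,(s,\sign a)_K\,(t,\sign b)_K\qquad\text{and}\qquad(s,a)_P\,(t,b)_P.
\end{equation}

For a power of two $n\ge4$ put $\zeta_n=e^{2\pi i/n}$ and $\alpha_n=2+\zeta_n+\zeta_n^{-1}$. Thus $\alpha_4=2$ and $\alpha_{2n}=2+\sqrt{\alpha_n}$. Throughout the paper,
\[
N\text{ is the largest such $n$ with }\alpha_n\in F,\qquad\alpha=\alpha_N.
\]
Then $\alpha$ is not a square in $F$, and $N=4$ unless $\sqrt2\in F$.

Suppose that $\cB\simeq(-1,b)_F$, with anticommuting generators $i,y$ such that $i^2=-1$ and $y^2=b$. Then $b>0$, since $\cB$ is indefinite. The $2$-power roots of unity in $F(i)$ form a cyclic group of order $N$. Choose a generator $\zeta$ of trace $\alpha-2$ and put $x=1+\zeta$. We have
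\begin{equation}\label{rel}
x/\bar x=\zeta,\qquad x\bar x=\alpha,\qquad x^N=-\alpha^{N/2},\qquad yxy^{-1}=\alpha x^{-1}.
\end{equation}
So $x$ and $y$ generate a dihedral subgroup $D_b\subset\cB^\times/F^\times$ of order $2N$. As $(-1,\alpha)_F$ is split and $\cB$ is not, $\alpha$ and $b$ are independent in $P/P^2$.

\begin{lemma}\label{groups}
Every class in the image of $\delta$ equals $\delta(\psi)$ for some $\psi$ whose image $G$ has one of the following properties:
\begin{enumerate}
\item $G$ is trivial, $C_2$ or $C_2\times C_2$, and $|\Nrd|\colon G\to P/P^2$ is injective;
\item $G$ is contained in a group $D_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image $G$ of any $\psi$ is a finite subgroup of $\mathrm{PGL}_2(\R)$, so it is cyclic or dihedral. It therefore has a retraction $\pi$ onto a Sylow $2$-subgroup $S$. Let $e\in H^2(G,F^\times)[2]$ be the class of the preimage of $G$ in $\cB^\times$. Restriction to $S$ is injective on $2$-torsion, so $e=\pi^*(e|_S)$ and $\delta(\psi)=\delta(\pi\psi)$. We may thus assume that $G$ is a $2$-group, and that (1) fails.

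We claim that $G$ has a cyclic subgroup $G_0\neq1$ of index at most $2$ inside $F(i)^\times/F^\times$, for some $i\in\cB$ with $i^2=-1$. If $G$ has exponent $2$, it contains the class of a pure quaternion with square $\pm1$. The square is $-1$ because $\cB$ is a division algebra, and this class generates $G_0$. Otherwise let $G_0$ be generated by the class of an element $z$ of maximal order in $G$. Then $z/\bar z\in F(z)$ is a root of unity of order $|G_0|\ge4$, and the claim follows.

The map $z\mapsto z/\bar z$ embeds $F(i)^\times/F^\times$ in $F(i)^\times$, so the $2$-power torsion of the former group is generated by $x$. If $G$ is not contained in it, then $G$ is generated by $G_0$ and an element $y\notin F(i)$ that normalizes $F(i)$. Such a $y$ anticommutes with $i$, and $y^2\in F^\times$. In either case (2) holds.
\end{proof}

To handle case (2), fix $s,t\in K^\times$ and $\theta\in\Br(K)[2]$. Let $M_n$ be $\Z/n\Z$ with $G_K$ acting by $(-1)^{\chi_t}$, and let $\beta\colon H^1(K,M_N)\to\Br(K)[2]$ be the connecting map of
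\[
0\to M_2\to M_{2N}\to M_N\to0.
\]
Choose a cochain $m_0\colon G_K\to M_{2N}$ that reduces to $\chi_s$ modulo $2$, and a cocycle $c$ with values in $M_2=NM_{2N}$ that represents $\theta$. The cocycle $dm_0-c$ takes values in $2M_{2N}\simeq M_N$. Its class
\[
\omega(s,t,\theta)\in H^2(K,M_N)
\]
is independent of the choices, commutes with restriction, and is killed by $2$. Moreover
\begin{equation}\label{omega}
\omega(s,t,\theta)=0\iff\text{some $m\in H^1(K,M_N)$ has $m\bmod2=\chi_s$ and $\beta(m)=\theta$},
\end{equation}
since both sides say that $m_0$ can be chosen with $dm_0=c$.

\begin{proposition}\label{abel}
Let $\Delta=\gb(G_K)$. The variety $B$ is defined over $K$ if and only if one of the following holds over $K$, for some $s,t\in K^\times$ and $a,b\in F^\times$:
\begin{itemize}
\item[(A)] $\gamma_K=1$.
\item[(B)] $|\Delta|=2$, the field $F(\sqrt b)$ embeds in $\cB$, $\gb=(t,b)_P$ and $\gamma_\pm=(t,\sign b)_K$.
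\item[(C)] $|\Delta|=4$, $\cB\simeq(a,b)_F$, and $\gamma_K$ has the components \eqref{klein}.
\item[(D)] $\cB\simeq(-1,b)_F$, $\gb=(s,\alpha)_P\,(t,b)_P$ and $\omega(s,t,\gamma_\pm)=0$.
\end{itemize}
Conditions {\rm(B)} and {\rm(C)} remain sufficient without the requirement on $|\Delta|$.
\end{proposition}

\begin{proof}
We use Proposition \ref{Gui} and Lemma \ref{groups}. By \eqref{klein}, case (1) of the lemma gives (A), (B) or (C), and each of these is sufficient whatever the order of $\Delta$.

The homomorphisms $G_K\to D_b$ are the maps $\psi=x^my^{\chi_t}$, where $t\in K^\times$ and $m$ is a cocycle with values in $M_N$. The degree component of $\delta(\psi)$ is $(s,\alpha)_P(t,b)_P$, where $\chi_s=m\bmod2$. By \eqref{rel}, the images of $x$ and $y$ in $\cB^\times/P$ generate the dihedral group $\Z/2N\Z\rtimes\Z/2\Z$, with $x^N=-1$. So the sign component of $\delta(\psi)$ is $\beta(m)$. By \eqref{omega}, case (2) gives exactly the classes in (D).
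\end{proof}

\begin{corollary}\label{odd}
If $B$ is defined over an extension $K_1/K$ of odd degree, then $B$ is defined over $K$.
\end{corollary}

\begin{proof}
We have $\gb(G_{K_1})=\gb(G_K)$. So the expression for $\gb$ in whichever condition holds over $K_1$ is the restriction of one over $K$, with the same $a$ and $b$. The rest of the condition is the vanishing of a $2$-torsion class defined over $K$, and restriction to $K_1$ is injective on such classes.
\end{proof}

\section{The image of $\delta$ over a number field}\label{s3}

In this section $K$ is a number field, and we determine when $\omega=\omega(s,t,\theta)$ vanishes. Two special cases are classical. For $t=1$ and $\theta=1$ one is asking for a cyclic extension containing $K(\sqrt s)$, and our argument is modelled on the treatment of the Grunwald--Wang theorem in \cite[Chapter X]{AT}. For $N=4$ the symbols that appear are those in the embedding obstructions for dihedral groups of orders $8$ and $16$ (cf.\ \cite{Ki}).

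Let $L=K[X]/(X^2-t)$, which need not be a field, and let $u\mapsto\bar u$ be its conjugation. Let $T$ be the torus of elements of norm one. For $n\ge4$ a power of two, the points of $T$ of order $n$ are $\cos\phi+X\sin\phi/\sqrt{-t}$, with $e^{i\phi}$ of order $n$. Each of them generates the field $K(\alpha_n,\sqrt{-t})$.

By Hilbert's Theorem 90 there is a homomorphism $\nu\colon T(K_v)\to K_v^\times/K_v^{\times2}$ with $\nu(u/\bar u)=u\bar u$. Explicitly, $\nu(-1)=-t$, and $\nu(z)=2+\Tr z$ for $z\ne-1$. Let $\theta_v=\pm1$ be the local invariant of $\theta$, and let $(\ ,\ )_v$ be the Hilbert symbol. For $z\in T(K_v)$ and $e=\pm1$ put
\[
\langle z,e\rangle_v=(s,\nu(z))_v\cdot\theta_v^{(1-e)/2}.
\]

\begin{lemma}\label{local}
For a place $v$ of $K$ the following are equivalent:
\begin{enumerate}
\item $\langle z,z^{N/2}\rangle_v=1$ for all $z\in T(K_v)[N]$;
\item $(s,-t)_v=1$, and $\theta\cdot(s,\alpha)$ splits over $K_v(\alpha,\sqrt{-t})$.
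\end{enumerate}
If $-t$ is not a square in $K_v$, both are equivalent to $(s,-t)_v=1$.
\end{lemma}

\begin{proof}
Let $n\le N$ be maximal with $\alpha_n\in K_v$. The extension $K_v(\alpha)/K_v$ is cyclic of degree $N/n$. The norm of $\alpha_{2j}$ to $\Q(\alpha_j)$ is the conjugate $4-\alpha_j$ of $\alpha_j$, and the conjugates of $\alpha_j$ agree modulo squares because $\Q(\sqrt{\alpha_j})/\Q$ is Galois. By the projection formula, the invariant of $(s,\alpha)$ over $K_v(\alpha)$ is therefore $(s,\alpha_n)_v$.

Suppose that $-t$ is a square in $K_v$. Then $T(K_v)[N]$ is generated by a point $z$ of order $n$, and $\nu(z)=\alpha_n$. Both conditions say that $(s,\alpha_n)_v$ equals $1$ if $n<N$, and equals $\theta_v$ if $n=N$.

Suppose that $-t$ is not a square. Then $T(K_v)[N]=\{\pm1\}$, and (1) says that $(s,-t)_v=1$. Assume this. The field $K_v(\alpha,\sqrt{-t})$ has even degree over $K_v$, so it splits $\theta$. It also splits $(s,\alpha)$ if it is quadratic over $K_v(\alpha)$. If it equals $K_v(\alpha)$, then $-t\equiv\alpha_n$ modulo squares, and so $(s,\alpha_n)_v=1$.
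\end{proof}

We refer to these equivalent conditions as $(\mathrm L_v)$. Let $k\ge4$ be the largest power of two with $\alpha_k\in K$. We call $K$ \emph{exceptional for $t$} if $k<N$ and the extension $K(\sqrt{\alpha_k},\sqrt{-t})/K$ has degree $4$ while all its local degrees are at most $2$. This is a condition at the places that ramify in the extension.

\begin{lemma}\label{sha}
The group of everywhere locally trivial classes in $H^1(K,T[N])$ is trivial unless $K$ is exceptional for $t$. In the exceptional case it has order at most $2$, and the cocycle $(-1)^{\chi_{\alpha_k}}$ is not a coboundary in $T[N]$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset(\Z/N\Z)^\times$ be the Galois group of $K(T[N])=K(\alpha,\sqrt{-t})$ over $K$. By Chebotarev's theorem a locally trivial class is inflated from $\Gamma$, and it vanishes if $\Gamma$ is a decomposition group. This covers the case of cyclic $\Gamma$. If $\Gamma$ is not cyclic, then $k<N$ and the Frattini quotient of $\Gamma$ is the Galois group of the quartic extension $K(\sqrt{\alpha_k},\sqrt{-t})$. So $\Gamma$ is a decomposition group unless $K$ is exceptional.

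In the exceptional case $\Gamma=\{\pm1\}\times U$, where $U$ is generated by $1+j$ for a power of two $j$ with $4\le j<N$. The norm of $U$ acts on $\Z/N\Z$ as $N/j$ times a unit, so $H^1(U,T[N])=0$. Hence $H^1(\Gamma,T[N])=H^1(\{\pm1\},\Z/j\Z)$ has order $2$. Finally, suppose that $\sigma\xi/\xi=(-1)^{\chi_{\alpha_k}(\sigma)}$ with $\xi\in T[N]$. The element $-1\in\Gamma$ fixes traces, hence fixes $\alpha$ and $\sqrt{\alpha_k}$. Thus $\xi=\xi^{-1}=\pm1$, which is impossible since $\chi_{\alpha_k}\neq0$.
\end{proof}

Suppose that $K$ is exceptional for $t$. At each place $v$ one of $\alpha_k$, $-t\alpha_k$, $-t$ is a square. We take accordingly
\begin{equation}\label{xv}
x_v=\sqrt{\alpha_k},\qquad x_v=\sqrt{-\alpha_k/t}\cdot X,\qquad\text{or}\qquad x_v=1+\xi
\end{equation}
in $L\otimes K_v$, where $\xi\in T(K_v)$ has order $k$ and trace $\alpha_k-2$. In all cases $x_v\bar x_v=\alpha_k$ and $(x_v/\bar x_v)^k=1$. By the Hasse norm theorem there is $u\in L$ with $u\bar u=\alpha_k$. Define
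\begin{equation}\label{R}
z_v=\frac{ux_v}{\alpha_k},\qquad e_v=(x_v/\bar x_v)^{N/4}=\pm1,\qquad R_K(s,t,\theta)=\prod_v\langle z_v,e_v\rangle_v.
\end{equation}
The factor at $v$ is $1$ when $v$ is finite and odd, $s,t,u$ are units at $v$, and $\theta_v=1$. So the product is finite.

\begin{proposition}\label{global}
The class $\omega$ vanishes over $K_v$ if and only if $(\mathrm L_v)$ holds. It vanishes over $K$ if and only if $(\mathrm L_v)$ holds for all $v$ and, in case $K$ is exceptional for $t$, $R_K(s,t,\theta)=1$. In particular $R_K$ is independent of the choices when all the $(\mathrm L_v)$ hold.
\end{proposition}

\begin{proof}
Let $W$ be $\Q/\Z$ with the action $(-1)^{\chi_t}$, so that $M_n=W[n]$. It is the kernel of the trace $\Ind_L^K\Q/\Z\to\Q/\Z$, which is surjective on invariants. Hence $H^1(K,W)$ is the kernel of the corestriction $H^1(L,\Q/\Z)\to H^1(K,\Q/\Z)$. By class field theory this is the group of characters of finite order of
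\[
\A_L^\times/L^\times\A_K^\times\simeq T(\A_K)/T(K)=:C,
\]
where the isomorphism is $u\mapsto u/\bar u$. Likewise $H^1(K_v,W)$ is the group of characters of finite order of $T(K_v)$, compatibly with localization.

The map $H^1(K,M_N)\to H^1(K,W)[N]$ is surjective. Let $\chi$ be the image of a class $m$. Then $\beta(m)$ is the obstruction to $\chi$ being a square, so its invariant at $v$ is $\chi_v(-1)$. The map $H^1(K,M_2)\to H^1(K,W)$ sends $m\bmod2$ to $\chi^{N/2}$, and $\chi_s$ to $z\mapsto\prod_v(s,\nu(z_v))_v$. Its kernel is $\{0,\chi_t\}$. This kernel is harmless: $\chi_t$ is also a cocycle with values in $M_{2N}$, so adding it to $m$ does not change $\beta(m)$.

Put $E=\prod_v\{\pm1\}\subset T(\A_K)$ and $\langle z,e\rangle=\prod_v\langle z_v,e_v\rangle_v$. By \eqref{omega} and the Hasse principle for $\Br(K)$, we have $\omega=0$ if and only if there is a continuous character $\chi$ of $C$ such that
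\[
\chi(z^{N/2}e)=\langle z,e\rangle\qquad\text{for all }(z,e)\in T(\A_K)\times E.
\]
Note that such a $\chi$ satisfies $\chi^N=1$. The group $C$ is compact, or the product of a compact group and $\R$. So the map $C\times E\to C$, $(z,e)\mapsto z^{N/2}e$, is proper. By Pontryagin duality, $\chi$ exists if and only if $\langle\ ,\ \rangle$ is trivial on
\[
Z=\{(z,e)\in T(\A_K)\times E: z^{N/2}e\in T(K)\}.
\]
The same argument for $T(K_v)\times\{\pm1\}\to T(K_v)$ proves the local assertion.

Assume now that all the $(\mathrm L_v)$ hold. For $(z,e)\in Z$ we have $z^N\in T(K)$, and its Kummer class $\kappa(z,e)\in H^1(K,T[N])$ is everywhere locally trivial. Suppose that $\kappa(z,e)$ is trivial. Then $z=wz'$ with $w\in T(K)$ and $z'^N=1$. The point $z'^{N/2}e$ lies in $T(K)[2]=\{\pm1\}$. Hilbert reciprocity gives $\langle w,1\rangle=\langle1,-1\rangle=1$, and therefore
\[
\langle z,e\rangle=\prod_v\langle z'_v,z_v'^{N/2}\rangle_v=1.
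\]
By Lemma \ref{sha} this finishes the proof if $K$ is not exceptional.

If $K$ is exceptional, it remains to evaluate $\langle\ ,\ \rangle$ on one pair with nontrivial $\kappa$. The pair in \eqref{R} satisfies $z_v^2=(u/\bar u)(x_v/\bar x_v)$. So it is adelic, and $z^{N/2}e=(u/\bar u)^{N/4}\in T(K)$. The point $u/\sqrt{\alpha_k}\in T(\overline K)$ is an $N$-th root of $z^N$. Hence $\kappa(z,e)$ is the class of $(-1)^{\chi_{\alpha_k}}$, which is nontrivial by Lemma \ref{sha}.
\end{proof}

\begin{theorem}\label{main}
Let $B$ be a building block with quaternionic multiplication and let $K$ be a number field. Then $B$ is defined over $K$ up to isogeny if and only if either one of the conditions {\rm(A)}, {\rm(B)}, {\rm(C)} of Proposition \ref{abel} holds, or else $\cB\simeq(-1,b)_F$ and $\gb|_{G_K}=(s,\alpha)_P(t,b)_P$ for some $b\in F^\times$ and $s,t\in K^\times$ (possibly squares) such that
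\begin{itemize}
\item[(D1)] $(s,-t)_K=1$;
\item[(D2)] $\gamma_\pm$ and $(s,\alpha)$ are isomorphic over $K(\alpha,\sqrt{-t})$;
\item[(D3)] $R_K(s,t,\gamma_\pm)=1$, if $K$ is exceptional for $t$.
\end{itemize}
If $\sqrt2\notin F$, then $\alpha=2$ and {\rm(D3)} is empty.
\end{theorem}

\begin{proof}
Combine Propositions \ref{abel} and \ref{global} with Lemma \ref{local}.
\end{proof}

The theorem is a finite test. In (B) and (C) we may take for $|b|$, respectively for $|a|,|b|$, a fixed basis of $\Delta$. This determines $s$ and $t$ modulo squares and leaves only the signs to be chosen. In the last case a single triple $(b,s,t)$ has to be tried. If $\Delta\subset\langle\alpha\rangle$, then $t=1$, the class of $s$ is determined, and the condition on $\cB$ is that it contain $F(i)$. Otherwise we may take for $b$ any element of $\Delta$ outside $\langle\alpha\rangle$. Indeed, replacing $b$ by $\alpha b$ replaces $s$ by $st$, and we saw above that this does not affect the vanishing of $\omega$.

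Neither the dimension of $B$ nor the fact that $\gamma_K$ comes from $\Q$ has been used. So the theorem describes the whole image of $\delta$ in $H^2(G_K,F^\times)[2]$, for any totally indefinite quaternion division algebra.

We shall need the value of $R_K$ for quadratic fields. For $t\in\Q^\times$ let $\Sigma_t$ be the finite set of primes $p$ with $[\Q_p(\sqrt2,\sqrt{-t}):\Q_p]=4$.

\begin{lemma}\label{quad}
Let $s,t\in\Q^\times$ and $\theta\in\Br(\Q)[2]$. Let $K=\Q(\sqrt a)\ne\Q(\sqrt2)$ be a quadratic field that is exceptional for $t$ and satisfies all the $(\mathrm L_v)$. Then
\begin{equation}\label{Rquad}
R_K(s,t,\theta)=\prod_{p\in\Sigma_t}(s,2)_p\ \cdot\prod_{p\in\Sigma_t,\ 2a\in\Q_p^{\times2}}(s,-t)_p.
\end{equation}
\end{lemma}

\begin{proof}
Here $k=4$ and $\alpha_k=2$. Let $z\mapsto z'$ be the conjugation of $K/\Q$, acting trivially on $X$. For each place $p$ of $\Q$ write $x_p=(x_v)_{v\mid p}$ and $z_p=(z_v)_{v\mid p}$, and put $y_p=x_px_p'/2\in T(\Q_p)$.

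If $p\notin\Sigma_t$, we can make the choice \eqref{xv} over $\Q_p$ and use it for all $v\mid p$. Then $y_p=x_p/\bar x_p$, so $\nu(y_p)=2$. If $p\in\Sigma_t$, then $K\otimes\Q_p$ is one of $\Q_p(\sqrt2)$, $\Q_p(\sqrt{-2t})$, $\Q_p(\sqrt{-t})$, because $K$ is exceptional. In the first case $x_p'=-\bar x_p$, so $y_p=-1$ and $\nu(y_p)=-t$. In the other two $x_p'=\bar x_p$, so $y_p=1$.

With these choices $\theta$ does not contribute to \eqref{R}: the two factors above a split place are equal, and $\theta_v=1$ at the other places. Next, $z_pz_p'=wy_p$ with $w=uu'/2\in T(\Q)$. Since $\nu$ commutes with the norm from $K$ to $\Q$, the projection formula and Hilbert reciprocity give
\[
R_K=\prod_p(s,\nu(wy_p))_p=\prod_p(s,\nu(y_p))_p.
\]
Finally $\prod_{p\notin\Sigma_t}(s,2)_p=\prod_{p\in\Sigma_t}(s,2)_p$.
\end{proof}

\section{Fields of definition of least degree}\label{s4}

The computation of $d(B)$ rests on Corollary \ref{odd} and on two further facts.

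\begin{lemma}\label{kill}
For $s,t\in\Q^\times$ and $\theta\in\Br(\Q)[2]$, the class $\omega(s,t,\theta)$ vanishes over some quadratic field.
\end{lemma}

\begin{proof}
Put $\Sigma=\Sigma_t$ if $N\ge8$ and $\Sigma=\emptyset$ if $N=4$. We take $K=\Q(\sqrt a)$ with $a<0$, and we prescribe the square class of $a$ at finitely many primes.

At each prime $p\notin\Sigma$ where $(\mathrm L_p)$ fails, we ask that $a$ be a nonsquare in $\Q_p(\alpha)$. This is possible because $\Q_p(\alpha)/\Q_p$ is cyclic. Then $K_v$ splits $(s,-t)$ and $K_v(\alpha)$ splits $\theta\cdot(s,\alpha)$. At $p\in\Sigma$, the condition $(\mathrm L_p)$ says that $(s,-t)_p=1$. If it holds we ask that $a\in\Q_p^{\times2}$. If not, we ask that $a$ lie in the class of $-t$ or in that of $2$. Then $K_v$ splits $(s,-t)$, and $\theta\cdot(s,\alpha)$ is split by the quadratic extension $\Q_p(\alpha,\sqrt{-t})$ of $\Q_p(\alpha)$. Thus all the $(\mathrm L_v)$ hold over $K$.

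If $N=4$, or if $(s,-t)_p=1$ for some $p\in\Sigma$, then $K$ is not exceptional. In the remaining case the right side of \eqref{Rquad} is $1$ when $\Sigma$ is empty, and otherwise it changes sign when we switch between $-t$ and $2$ at one prime of $\Sigma$. So we can make it $1$, and Proposition \ref{global} applies.
\end{proof}

The second fact is a form of the argument by which Shimura \cite{Sh} showed that quaternionic Shimura curves have no real points.

\begin{lemma}\label{real}
The algebra $\gamma_\pm$ is split over $\R$. The image of complex conjugation under $\gb$ is the class of a nonsquare $b\in P$ such that $F(\sqrt b)$ embeds in $\cB$.
\end{lemma}

\begin{proof}
Let $\sigma$ be complex conjugation and take $\mu_1=1$. The space $V=H_1(B(\C),\Q)$ has dimension one over $\cB$, so $\End_\cB(V)\simeq\cB$. The antiholomorphic map $B(\C)\to{}^\sigma B(\C)$ followed by $\mu_\sigma$ induces an element $J\in\End_\cB(V)$. Its square is $b=\mu_\sigma{}^\sigma\!\mu_\sigma\in F^\times$, the value at $(\sigma,\sigma)$ of the cocycle defining $\gamma$. Moreover $J$ anticommutes with the complex structure $I\in\End_\cB(V)\otimes\R$. Hence $J\notin F$, and $F(J)\simeq F(\sqrt b)$ is a quadratic field. As $I^2=-1$ and $\cB$ is indefinite, $(-1,b)_\R$ is split, and so $b>0$.
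\end{proof}

Call a subgroup $H\subset\gb(G_\Q)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $H$ is trivial;
\item $H=\langle|b|\rangle$ has order $2$ and $F(\sqrt b)$ embeds in $\cB$;
\item $H=\langle|a|,|b|\rangle$ has order $4$ and $\cB\simeq(a,b)_F$;
\item $H\subset\langle\alpha,b\rangle$ and $\cB\simeq(-1,b)_F$.
\end{itemize}
Let $K_H\subset K_P$ be the fixed field of $\gb^{-1}(H)$, which has degree $2^r/|H|$. Put $d_H=[K_H:\Q]$ if $K_H$ passes the test of Theorem \ref{main}, and $d_H=2[K_H:\Q]$ otherwise.

\begin{theorem}\label{degree}
Let $B$ be a building block with quaternionic multiplication, and let $[K_P:\Q]=2^r$.
\begin{enumerate}
\item The least degree $d(B)$ of a field of definition of $B$ up to isogeny is the minimum of $d_H$ over the admissible subgroups $H$. It is attained by a polyquadratic field, and it divides the degree of every number field over which $B$ is defined.
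\item The variety $B$ is defined over a totally real polyquadratic field of degree at most $2^r$.
\item We have $d(B)\in\{2^{r-2},2^{r-1},2^r\}$, and each case occurs for some abelian surface.
\end{enumerate}
\end{theorem}

\begin{proof}
If $B$ is defined over $K$, then $H=\gb(G_K)$ is admissible by Proposition \ref{abel}, and $K\supset K_H$. By Corollary \ref{odd}, $d_H$ divides $[K:\Q]$.

Conversely, let $H$ be admissible and choose a projection $\pi\colon\gb(G_\Q)\to H$. Then $\pi\gb$ agrees with $\gb$ on $G_{K_H}$. So over $K_H$ the map $\gb$ has the form required in the corresponding case of Proposition \ref{abel}, with $s,t\in\Q^\times$. For an extension of $K_H$ to be a field of definition, it is then enough that it kill a certain class defined over $\Q$. This class is a quaternion algebra in the first three cases and is $\omega(s,t,\gamma_\pm)$ in the last. It is always killed by a quadratic field, by Lemma \ref{kill} in the last case. So $B$ is defined over a polyquadratic field of degree $d_H$. Since all the $d_H$ are powers of $2$, this proves (1).

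For (2), take $H=\langle b\rangle$ with $b$ as in Lemma \ref{real}. Then $K_H$ is totally real of degree $2^{r-1}$. The class to be killed is $\gamma_\pm$, which is split by a real quadratic field. This gives $d(B)\le2^r$, and $d(B)\ge2^{r-2}$ because admissible groups have order at most $4$. The three cases occur in the first two examples below.
\end{proof}

\section{Examples}\label{s5}

We shall use that the Brauer class of $\End^0_\Qb(B)$ is the image of $\gamma$ in $\Br(F)$ (see \cite[Theorem 5.6]{Ri1} and \cite{Py}). If $\gb=\prod_j(t_j,d_j)_P$ with $d_j>0$, this class is
\begin{equation}\label{brauer}
(\gamma_\pm\otimes F)\cdot\prod_j(t_j,d_j)_F.
\end{equation}

\subsection*{Example: surfaces of small level}
The surfaces of levels $60$ and $243$ in \cite[Section 4]{Gu} are defined over $\Q$, and they have $r=2$ and $r=1$. They realize the cases $d(B)=2^{r-2}$ and $d(B)=2^{r-1}$.

For the surface of level $336$, the data given there are $\gb=(-3,11)_P$ and $\gamma_\pm$ ramified at $2$ and $3$. By \eqref{brauer}, $\cB$ has discriminant $22$, so $\cB\simeq(-1,11)_\Q$. Take $s=1$ and $t=-3$. Then (D1) is trivial, and (D2) holds because $\Q(\sqrt3)$ splits $\gamma_\pm$. So this surface \emph{is} defined over $\Q$, contrary to the conclusion reached in \cite{Gu}. Indeed \eqref{klein} gives $\gamma=\delta(i^{\chi_{-1}}y^{\chi_{-3}})$, where $i^2=-1$ and $y^2=11$. The argument in \cite{Gu} leaves out the groups $C_2\times C_2$ on which $|\Nrd|$ is not injective.

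\subsection*{Example: failure of the Hasse principle over $\Q$}
The vanishing of $\gamma_K$ can be tested locally, so descent with all endomorphisms satisfies the Hasse principle. Descent of the variety alone does not.

\begin{theorem}\label{hasse}
There are infinitely many isogeny classes of quaternionic building blocks of dimension $2$ that are defined over $\R$ and over every $\Q_p$, but not over $\Q$. They have $r=1$ and $d(B)=2^r$.
\end{theorem}

\begin{proof}
Let $\cB=(-1,3)_\Q=(-3,2)_\Q$, of discriminant $6$. Its Shimura curve is the conic $x^2+y^2+3=0$ (see \cite{Ku}). The Atkin--Lehner involution $w_2$ fixes the two points with CM by $\Z[i]$, which are conjugate over $\Q(i)$. By the Skolem--Noether theorem, all involutions of the conic with fixed points over $\Q(i)$ are conjugate. So we may assume that $w_2(x,y)=(-x,-y)$.

Let $p\equiv5\pmod8$ be a prime. There are infinitely many integers $j$ divisible by $4$ such that $p$ divides $1+j^2$ exactly once. The line $y=jx$ meets the conic in two points that are exchanged by $w_2$ and are conjugate over $\Q(\sqrt D)$, where $D=-3(1+j^2)$. Only finitely many CM points have degree $2$, so we can choose $j$ such that the corresponding surface $B$ has endomorphism algebra $\cB$.

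The involution $w_2$ conjugates the action of the maximal order by an element of reduced norm $2$ (see \cite[Section 2]{BFGR}). So $B$ is a building block, and we can take $\mu_\sigma$ of degree $4^{\chi_D(\sigma)}$. Taking degrees in the cocycle gives $\gb=(D,2)_P$, and then $\gamma_\pm=(1+j^2,2)_\Q$ by \eqref{brauer}. This algebra ramifies at $p$, and only at primes congruent to $5$ modulo $8$.

Condition (B) over $\Q$ would require $\gamma_\pm=1$ or $\gamma_\pm=(D,-1)_\Q$. Both are false, the second at the infinite place. In the last case of Theorem \ref{main} we have $s=D$ and $t=1$, and (D1) fails at the infinite place. So $B$ is not defined over $\Q$, and $d(B)=2$ by Theorem \ref{degree}(2).

If $\gamma_\pm$ splits at $v$, then $B$ is defined over $\Q_v$ by (B) with $b=2$. Otherwise $v\equiv5\pmod8$. Then $(D,-1)_v=1$, and $\gamma_\pm\cdot(D,2)=\cB$ splits at $v$. So $(\mathrm L_v)$ holds, and $B$ is defined over $\Q_v$ by (D). Since $K_P=\Q(\sqrt D)$ ramifies at $p$, we obtain infinitely many isogeny classes as $p$ varies.
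\end{proof}

\subsection*{Example: the reciprocity condition is needed}
In the previous example different conditions hold at different places. We now construct a building block for which the single class $\omega$ is everywhere locally trivial but not trivial. Put
\[
s=-151,\qquad t=-1079=-13\cdot83,\qquad\alpha=2+\sqrt2.
\]

\begin{proposition}\label{exist}
There is a quaternionic building block $B$ with $N=8$, $\cB\simeq(-1,7)_F$, $\gb=(s,\alpha)_P(t,7)_P$, and $\gamma_\pm$ ramified exactly at $11,13,43,151$.
\end{proposition}

\begin{proof}
We take a newform with prescribed local types. The difficulty is to prevent its field $F$ from splitting $(-1,7)$ or containing $\sqrt\alpha$. A parity argument will give $F$ a place of odd degree over $7$, which excludes both. Fix an embedding $\Qb\subset\overline\Q_7$, with corresponding place $\lambda$. Let $S=\{11,13,43,83,151\}$. The letter $q$ denotes a prime outside $S\cup\{7\}$.

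\smallskip
\emph{Step 1: a form with CM.}
In $L=\Q(\sqrt t)$ the primes $7,11,43,151$ are inert and $13,83$ are ramified. For $p\in S$ let $\fp_p$ be the prime above $p$, and choose an odd character $\varphi_p$ of $(\mathcal O_L/\fp_p)^\times$ of $2$-power order. Their product $\varphi$ is odd, so there is a Hecke character $\Psi$ of conductor $\prod\fp_p$ with $\Psi((x))=x\varphi(x)$. Let $\Xi(\fa)$ be the reduction of $\Psi(\fa)/\Psi(\bar\fa)$ modulo $\lambda$. We claim that $\Psi$ can be chosen so that
\begin{equation}\label{xi}
\Xi(\fa)^4=\Big(\frac{\Nm\fa}{7}\Big)\Big(\frac{\Nm\fa}{151}\Big).
\end{equation}

The character $x\mapsto\varphi_p(x/\bar x)$ has order $4,1,4,1,8$ for $p=11,13,43,83,151$, and $x\mapsto x/\bar x\bmod7$ has order $8$. So \eqref{xi} holds on principal ideals, and the quotient $\eta$ of its two sides is a character of the class group. Since $(\frac{13}{83})=-1$, genus theory shows that the Sylow $2$-subgroup of the class group is generated by $\fp_{13}$. The local component of $\Xi$ at $\fp_{13}$ is trivial on units and takes the value $\varphi_{13}(-1)=-1$ on the uniformizer $\sqrt t$. Also $(\frac{13}7)(\frac{13}{151})=1$. Hence $\eta(\fp_{13})=1$, and $\eta$ has odd order. Multiplying $\Psi$ by a class character multiplies $\eta$ by the reduction of its eighth power, so we can make $\eta=1$.

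Let $g$ be the newform of weight $2$ attached to $\Psi$. Its Nebentypus $\varepsilon$ is the product of $\varphi|_\Z$ and the quadratic character of $L$. So $\varepsilon_p$ is odd exactly for $p=11,13,43,151$. At each $p\in S$ the $\lambda$-adic representation $\rho_g$ is tame, and it is irreducible because the local component of $\Psi$ differs from its conjugate. Fix a generator $\tau_p$ of tame inertia. The eigenvalues of $\rho_g(\tau_p)$ are roots of unity $\xi_p,\xi_p^p$ of $2$-power order. Their ratio has order $4,2,4,2,8$ for $p=11,13,43,83,151$.

\smallskip
\emph{Step 2: an odd number of newforms.}
Say that a newform $f$ of weight $2$ has \emph{type} $\xi=(\xi_p)$ if its level is supported on $S$ and, for $p\in S$, the representation $\rho_f$ is tame at $p$ and $\rho_f(\tau_p)$ has eigenvalues $\xi_p,\xi_p^p$. Let $\Pi(\xi)$ be the finite set of those $f$ of type $\xi$ with $a_q(f)\equiv a_q(g)\pmod\lambda$ for all $q$.

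Twisting by the character of $L$ is an involution of $\Pi(\xi)$. A fixed point is attached to a unique Hecke character $\Psi'$ of $L$ with the same infinity type as $\Psi$. Modulo $\lambda$, the character $\Psi'$ agrees with $\Psi$ or with its conjugate. The second case is excluded on inertia at $7$, where the two would be different fundamental characters of level two. So $\Psi'/\Psi$ has $7$-power order. It is unramified everywhere, since the $\xi_p$ have $2$-power order. Conversely, every class character of $7$-power order gives a fixed point. The number of fixed points is thus a power of $7$, and $|\Pi(\xi)|$ is odd.

Now put $\xi'_p=\zeta_7\xi_p$ for $p=13,83$, which are $-1$ modulo $7$, and $\xi_p'=\xi_p$ for the other $p\in S$. Here $\zeta_7$ is a primitive seventh root of unity. Forms of type $\xi'$ still have Nebentypus $\varepsilon$, and their ratios of eigenvalues have orders $4,14,4,14,8$.

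We have $|\Pi(\xi')|=|\Pi(\xi)|$, by a standard argument on change of type (cf.\ \cite{Ca2}). Let $\mathcal D$ be the definite quaternion algebra over $\Q$ ramified at the five primes of $S$, with a maximal order $\mathcal O$. By local class field theory $\xi_p$ defines a character of the quotient $\F_{p^2}^\times$ of $\mathcal O_p^\times$. Consider the $\overline\Z_7$-valued functions on $\mathcal D^\times\backslash\widehat{\mathcal D}^\times$ that transform under $\widehat{\mathcal O}^\times$ by the product of these characters. By the Jacquet--Langlands correspondence \cite{JL} and local--global compatibility \cite{Ca1}, over $\overline\Q_7$ this module has a basis of Hecke eigenvectors in bijection with the newforms of type $\xi$. Each newform occurs once, because its component at $p$ restricts to $\mathcal O_p^\times$ as the sum of two distinct conjugate characters. The unit groups of the maximal orders of $\mathcal D$ have order prime to $7$. Hence the reduction of the module is the analogous space of $\overline\F_7$-valued functions, which is the same for $\xi$ and $\xi'$. Both cardinalities equal the dimension of its generalized eigenspace for the system $a_q(g)\bmod\lambda$.

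\smallskip
\emph{Step 3: a twisted Galois action.}
Let $F_0=\Q(\sqrt2,\zeta_7+\zeta_7^{-1})$. For $\tau\in G_\Q$ put
\[
d(\tau)=\alpha^{\chi_s(\tau)}7^{\chi_t(\tau)},\qquad h(\tau)=\sqrt{\varepsilon(\tau)}\sqrt{d(\tau)},
\]
with $\sqrt{d(\tau)}>0$ and a fixed square root of each value of $\varepsilon$. Write $h_q=h(\Frob_q)$. The map $h$ is multiplicative modulo $F_0^\times$. So for $\sigma\in G_{F_0}$ the map $h/{}^\sigma h$ is a Dirichlet character, tame at $S$ and unramified elsewhere. Let $\sigma*f$ be the twist of ${}^\sigma\!f$ by this character. Then
\[
a_q(\sigma*f)/h_q=\sigma\big(a_q(f)/h_q\big),
\]
so $*$ is an action of $G_{F_0}$.

This action preserves the type $\xi'$. Indeed, ${}^\sigma\!f$ has type $\sigma(\xi')$ by \cite{Ca1}, so it is enough to see that $\rho_f(\tau_p)/h(\tau_p)$ has trace and determinant in $F_0$. The determinant is $1/d(\tau_p)$. The square of the trace is $2$ for $p=11,43$. It is $(2\pm\sqrt2)/\alpha$ for $p=151$, and a conjugate of $(2-\zeta_7^2-\zeta_7^{-2})/7=\big((\zeta_7-\zeta_7^{-1})/\sqrt{-7}\big)^2$ for $p=13,83$. These are all squares in $F_0$.

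Next, the decomposition group of $\lambda$ in $G_{F_0}$ preserves $\Pi(\xi')$. Let $f\in\Pi(\xi')$. If $q$ is inert in $L$, then $a_q(f)\equiv0$, and this is preserved. If $q=\fq\bar\fq$ splits, then $h_q$ is a unit and
\[
(a_q(f)/h_q)^2\equiv q\,\big(2+\Xi(\fq)+\Xi(\fq)^{-1}\big)\,\alpha^{-\chi_s(\Frob_q)}\pmod\lambda.
\]
The middle factor lies in $\{0,2,4\}\subset\F_7$ if $\Xi(\fq)^4=1$. If $\Xi(\fq)^4=-1$ it is one of the nonsquares $5,6$. The reduction of $\alpha$ is also $5$ or $6$, so the last factor has Legendre symbol $(\frac q{151})$. By \eqref{xi} the product is a square in $\F_7$. Thus $a_q(f)/h_q$ reduces into $\F_7$, and the congruence at $q$ is preserved.

Since $|\Pi(\xi')|$ is odd, some $f\in\Pi(\xi')$ has an orbit of odd size under the decomposition group. The completion of $F_0$ at $\lambda$ has degree $3$ over $\Q_7$. Hence the completion at $\lambda$ of $F'=F_0(\{a_q(f)/h_q\}_q)$ has odd degree over $\Q_7$.

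\smallskip
\emph{Step 4: the invariants.}
All the ratios of eigenvalues in $\xi'$ have order greater than $2$. So a twist of $f$ by a nontrivial character never has type $\xi'$. In particular $f$ has no CM. Let $B$ be its building block. By \cite[Theorem 5.3]{Ri1} and its proof, $F$ is generated by the numbers $a_q(f)^2/\varepsilon(q)$, and ${}^\sigma\!f$ is a twist of $f$ for every $\sigma\in G_F$. Such a $\sigma$ fixes the numbers $\Tr^2/\det$ of the $\rho_f(\tau_p)$, which generate $F_0$. Then $\sigma*f$ is a twist of $f$ of type $\xi'$, so it equals $f$. Therefore $F=F'$.

By \cite[Theorem 5.5]{Ri1} and \cite{Py}, there is a continuous homomorphism $G_\Q\to\Qb^\times/F^\times$ that sends $\Frob_q$ to $a_q(f)$ whenever $a_q(f)\ne0$, and $\gamma$ is the class of the coboundary of any lift of it. These primes have density one, so $h$ is such a lift. Hence $\gb=(s,\alpha)_P(t,7)_P$, and $\gamma_\pm$ is the obstruction to $\varepsilon$ being a square. Its invariant at $p$ is $\varepsilon_p(-1)$, as required.

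Over $\Q(\sqrt2)$ the algebras $\gamma_\pm$ and $(s,\alpha)$ both ramify exactly at the two primes above $151$. Here we use that $11,13,43$ are inert, that $s\equiv1\pmod8$, and that $151\equiv7\pmod{16}$. The algebra $(t,7)_\Q$ ramifies at $7$ and $13$, so it is isomorphic to $(-1,7)$ over $\Q(\sqrt2)$. By \eqref{brauer}, the endomorphism algebra of $B$ has the class of $(-1,7)_F$. As $F_\lambda/\Q_7$ has odd degree, this is a division algebra and $\alpha$ is not a square in $F$. So $N=8$.
\end{proof}

\begin{theorem}\label{GW}
Let $B$ be as in Proposition \ref{exist} and let $K=\Q(\sqrt{-65})$. Then {\rm(D1)} and {\rm(D2)} hold over $K$, so that $B$ is defined over every completion of $K$. But $B$ is not defined over $K$.
\end{theorem}

\begin{proof}
The algebra $(s,-t)_\Q=(-151,1079)_\Q$ ramifies at $13$ and $83$. In $K$ the first prime ramifies and the second is inert, which gives (D1). We have just seen that $\gamma_\pm\simeq(s,\alpha)$ over $\Q(\sqrt2)$, which gives (D2).

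We have $\Sigma_t=\{2,13,83\}$. At each of these primes $K\otimes\Q_p$ is a quadratic subfield of $\Q_p(\sqrt2,\sqrt{-t})$; for $p=2$ note that $-65\equiv1079\pmod8$. So $K$ is exceptional for $t$. The symbols $(s,2)_p$ are trivial, and $-130$ is a square in $\Q_{83}$ but not in $\Q_2$ or $\Q_{13}$. Lemma \ref{quad} gives $R_K=(s,-t)_{83}=-1$, so (D3) fails.

Since $\gb(G_K)$ has order $4$, only (C) remains. It would make $\gamma_\pm$ a product of symbols with entries in the group generated by $-1,s,t$. These symbols are unramified above $11$. But $11$ splits in $K$, so $\gamma_\pm$ ramifies there.
\end{proof}

\end{document}
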